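# Isomorphisms between normal subgroups of right-angled Artin groups

Claude

*Autonomous unpublished manuscript*

## Introduction

Let Γ be a finite simple graph; we use the same letter for its set of vertices. The right-angled Artin group $A_\Gamma$ has the vertices as generators, with a relation $uv=vu$ for each edge $\{u,v\}$. Casals-Ruiz and Lopez de Gamiz Zearra [4] solved the word, conjugacy and membership problems for finitely generated normal subgroups of these groups. They asked whether the isomorphism problem for such subgroups is decidable [4, Question 1.2]. We prove that it is decidable for a class containing almost all graphs. We do not settle the question for arbitrary graphs.

For $\Delta\subset\Gamma$, let $A_\Delta$ be the subgroup generated by Δ, and let $\operatorname{lk}\Delta$ be the set of vertices adjacent to every vertex of Δ. We put $\operatorname{st}v=\operatorname{lk}v\cup\{v\}$. A *non-edge* is a pair of distinct non-adjacent vertices. We call a nonempty graph Γ *rich* if it is not a join and satisfies the following condition:

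(R) if $|\Delta|\le3$ and $w\notin\Delta$, then some non-edge is contained in $\operatorname{lk}\Delta$ but not in $\operatorname{lk}w$.

The proportion of graphs on $n$ labelled vertices which are not rich is exponentially small in $n$ (Lemma 1.2).

**Theorem 1.** *There is an algorithm which, given rich graphs Γ, Λ and finite generating sets of normal subgroups $N\subset A_\Gamma$ and $M\subset A_\Lambda$, decides whether $N\cong M$.*

The subgroups are not assumed to be finitely presented. The algorithm rests on an extension theorem. For a normal subgroup $N$ of $A_\Gamma$, set
$$H_N=\bigcap_{v\in\Gamma}N A_{\operatorname{lk}v}.$$
This subgroup has finite index when $N$ is nontrivial and finitely generated (Lemma 4.1).

**Theorem 2.** *Let Γ and Λ be rich, and let $N\subset A_\Gamma$ and $M\subset A_\Lambda$ be nontrivial finitely generated normal subgroups. Then every isomorphism $N\to M$ extends uniquely to an isomorphism $H_N\to H_M$.*

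**Corollary 1.** *Suppose in addition that $A_\Gamma/N$ and $A_\Lambda/M$ are torsion-free. Then $N\cong M$ if and only if $N$ is carried onto $M$ by an isomorphism of the form $v\mapsto\sigma(v)^{\pm1}$, where $\sigma:\Gamma\to\Lambda$ is an isomorphism of graphs.*

The hypothesis on torsion cannot be dropped (Remark 4.2).

**Corollary 2.** *If Γ is rich and $N$ is a finitely generated normal subgroup of $A_\Gamma$, then $\operatorname{Out}(N)$ is finitely generated and virtually abelian.*

We deduce all this from a statement which requires neither normality nor finite generation. A subgroup of $A_\Gamma$ is *large* if its intersection with every conjugate of $A_e$ is non-abelian, for every non-edge $e$. A bijection $f:A_\Gamma\to A_\Lambda$ is *standard* if there is a graph isomorphism $\sigma:\Gamma\to\Lambda$, the *type* of $f$, such that
$$f(g\langle v\rangle)=f(g)\langle\sigma(v)\rangle\qquad\text{for all }g\in A_\Gamma,\ v\in\Gamma.$$

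**Theorem 3.** *Let Γ and Λ be rich, and let $\varphi:N\to M$ be an isomorphism between large subgroups of $A_\Gamma$ and $A_\Lambda$. Then there is a unique standard bijection $f$ such that $f(ng)=\varphi(n)f(g)$ for all $n\in N$ and $g\in A_\Gamma$. In particular, $\Gamma\cong\Lambda$.*

This applies, for instance, to every term of the derived series and of the lower central series.

**Corollary 3.** *If Γ is rich, then the outer automorphism group of the commutator subgroup of $A_\Gamma$ is $\operatorname{Sym}(\mathbb Z)^\Gamma\rtimes\operatorname{Aut}(\Gamma)$, where $\operatorname{Sym}(\mathbb Z)$ is the group of all permutations of $\mathbb Z$.*

The closest earlier results concern subgroups of finite index and Bestvina–Brady groups, that is, kernels of the homomorphism $A_\Gamma\to\mathbb Z$ sending every vertex to 1. Droms [6] proved that $A_\Gamma$ determines Γ. Huang [7] proved that, among right-angled Artin groups with finite outer automorphism group, Γ is determined by the quasi-isometry class. Chang and Ruffoni [5] classified the Bestvina–Brady groups of graphs admitting a tree 2-spanner. Lei [11] proved that the Bestvina–Brady group of a connected graph has a finitely generated automorphism group. He also proved that its automorphisms acting trivially on homology extend to $A_\Gamma$ when Γ is biconnected.

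In the opposite direction, Bridson [3] found a right-angled Artin group whose finitely presented subgroups have undecidable isomorphism problem. Almost every graph contains any given graph as an induced subgraph, so normality is essential in Theorem 1.

We detect subgroups by their centralizers, as Ivanov [9] and Brendle–Margalit [2] do in mapping class groups. This gives an isomorphism of the extension graphs of Kim and Koberda [10]. The passage from there to a bijection of groups is Huang's [7]; see also [8]. The main difficulty is that $N$ need not contain any nontrivial power of a generator. We recover the conjugates of the generators as intersections of triples of free subgroups (Lemma 3.1).

The method needs many commuting elements. It gives nothing for the Bestvina–Brady group of a pentagon, in which all nontrivial elements have cyclic centralizers.

## 1. Preliminaries

We write $A=A_\Gamma$. The commutator subgroup of $G$ is denoted by $G'$, and the centralizer of $X$ in $G$ by $C_G(X)$.

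### 1.1. Rich graphs

**Lemma 1.1.** *Let Γ be rich and $v\in\Gamma$.*

*(a) The graph $\Gamma\setminus\operatorname{st}v$ is connected and has at least four vertices.*

*(b) If $u\ne v$, then $\operatorname{lk}u\not\subset\operatorname{st}v$.*

*(c) If $a\in\operatorname{lk}v$, then $\operatorname{lk}v\setminus\operatorname{st}a$ has at least two vertices. Moreover, there are non-edges $e\ni a$ and $e'\ni v$ with $e'\subset\operatorname{lk}e$.*

*(d) An automorphism of Γ fixing $\operatorname{st}v$ pointwise is trivial.*

*Proof.* We first note that
$$\operatorname{lk}\Delta\not\subset\operatorname{st}w\qquad\text{whenever }|\Delta|\le3,\ w\notin\Delta.\tag{1}$$
Indeed, take a non-edge $\{c,d\}\subset\operatorname{lk}\Delta$ with $c\notin\operatorname{lk}w$. Either $c\notin\operatorname{st}w$, or $c=w$ and $d\notin\operatorname{st}w$.

(a) By (1), any two vertices outside $\operatorname{st}v$ have a common neighbour outside $\operatorname{st}v$. If $\Delta=\Gamma\setminus\operatorname{st}v$ had at most three vertices, then (1) would give a vertex in $\Delta\cap\operatorname{lk}\Delta$.

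(b) This is (1) with $\Delta=\{u\}$.

(c) Choose $b\in\operatorname{lk}v\setminus\operatorname{st}a$, then $b'\in\operatorname{lk}\{v,b\}\setminus\operatorname{st}a$ and $d\in\operatorname{lk}\{a,b\}\setminus\operatorname{st}v$. We have $b\ne b'$, and we take $e=\{a,b\}$, $e'=\{v,d\}$.

(d) Suppose that $w$ is sent to $w'\neq w$. By (1), there is a vertex in $\operatorname{lk}\{v,w'\}\setminus\operatorname{st}w$. It is fixed, and it is adjacent to $w'$ but not to $w$, which is impossible. ∎

**Lemma 1.2.** *A uniformly random graph on $n$ labelled vertices is rich with probability $1-O(\lambda^n)$ for some $\lambda<1$.*

*Proof.* Fix Δ and $w$, and choose $\lfloor(n-4)/2\rfloor$ disjoint pairs among the other vertices. Each pair is a non-edge as required in (R) with probability at least $2^{-8}$, and these events are independent. There are $O(n^4)$ choices of $(\Delta,w)$. Finally, the probability of being a join is at most $\sum_{1\le k\le n/2}\binom nk2^{-k(n-k)}$. ∎

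### 1.2. Parabolic subgroups

A subgroup $P=gA_\Delta g^{-1}$ is called *parabolic*, of *type* Δ and *rank* $|\Delta|$. The type is determined by the image of $P$ in $A/A'$. We use the following facts; see [1, §3] for (P1) and (P2), and [13] for (P3).

**(P1)** Any intersection of parabolic subgroups is parabolic. Hence each subset $X$ lies in a smallest parabolic subgroup $\operatorname{Pc}(X)$. The parabolic subgroups of $A$ contained in $A_\Delta$ are the groups $hA_\Theta h^{-1}$ with $h\in A_\Delta$ and $\Theta\subset\Delta$. In particular, a proper inclusion of parabolic subgroups increases the rank.

**(P2)** The normalizer of $A_\Delta$ is $A_\Delta\times A_{\operatorname{lk}\Delta}$.

For $P$ of type Δ, put $\Pi(P)=\{g\in A\mid P=gA_\Delta g^{-1}\}$. By (P2), this is a left coset of $A_{\Delta\cup\operatorname{lk}\Delta}$, and $P^\perp=gA_{\operatorname{lk}\Delta}\,g^{-1}$ does not depend on $g\in\Pi(P)$.

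**(P3)** If $g\in A$ and $P=\operatorname{Pc}(g)$, then $C_A(g)=Z\times P^\perp$ for an abelian subgroup $Z$ of $P$. In particular, $C_A(v)=A_{\operatorname{st}v}$.

By (P1), if a parabolic subgroup $Q$ lies in $P$ or in $P^\perp$, then $\Pi(P)\cap\Pi(Q)\ne\varnothing$. It follows that $Q\subset P^\perp$ if and only if $P\subset Q^\perp$. In this case we call $P$ and $Q$ *orthogonal*.

A *line* is a parabolic subgroup of rank one. We write $x_g(v)=g\langle v\rangle g^{-1}$. Two lines commute if and only if they are equal or orthogonal. For $k=2,3$, let $\mathcal R_k$ be the set of parabolic subgroups of rank $k$ whose type is not a join. The members of $\mathcal R_2$ are free groups of rank two.

If Γ is rich, Lemma 1.1(a,b) gives
$$C_A(A_{\operatorname{lk}v})=\bigcap_{c\in\operatorname{lk}v}A_{\operatorname{st}c}=\langle v\rangle,\qquad\bigcap_{c\in\Gamma}A_{\operatorname{st}c}=1.\tag{2}$$

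### 1.3. Hyperplanes

The Cayley graph of $A$ is the 1-skeleton of a CAT(0) cube complex in which all cosets $gA_\Delta$ are convex. We need two standard properties of convex subcomplexes (see, e.g., [12]). First, finitely many of them which meet pairwise have a common vertex (the Helly property). Second, a shortest edge path between two of them crosses exactly the hyperplanes which separate them.

The edges dual to a given hyperplane are the edges $(k,kv)$, with $k$ in a coset $gA_{\operatorname{lk}v}$. We call $x_g(v)$ the *line of this hyperplane*.

**Lemma 1.3.** *Let $h$ be a hyperplane with line $y$, and let $P,P_1,P_2$ be parabolic.*

*(a) $h$ crosses $\Pi(P)$ if and only if $y\subset P$ or $y\subset P^\perp$.*

*(b) If $h$ separates $\Pi(P_1)$ from $\Pi(P_2)$, then $y\subset\operatorname{Pc}(P_1\cup P_2)$.*

*Proof.* (a) If $h$ is dual to an edge of $\Pi(P)$, the conclusion is immediate. Conversely, take $g\in\Pi(P)\cap\Pi(y)$, and let $u$ be the type of $y$. Every hyperplane with line $y$ is dual to an edge of $g\langle u\rangle$, and $g\langle u\rangle\subset\Pi(P)$.

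(b) Write $\operatorname{Pc}(P_1\cup P_2)=gA_\Delta g^{-1}$. By (P1), the coset $gA_\Delta$ meets both $\Pi(P_1)$ and $\Pi(P_2)$. So $h$ is dual to one of its edges. ∎

### 1.4. Standard bijections

A standard bijection of type σ maps each coset $gA_\Delta$ onto $f(g)A_{\sigma(\Delta)}$. Identify Λ with Γ by means of σ. Then
$$f(gv)=f(g)\,v^{m(g,v)}\tag{3}$$
for a function $m:A\times\Gamma\to\mathbb Z$. Computing $f(gvw)=f(gwv)$ in two ways, we obtain
$$m(gw,v)=m(g,v)\qquad\text{for }w\in\operatorname{lk}v.\tag{4}$$

**Lemma 1.4.** *Let $m:A\times\Gamma\to\mathbb Z$ satisfy (4).*

*(a) For each prescribed value of $f(1)$ there is a unique map $f:A\to A$ satisfying (3).*

*(b) If $f$ maps every coset $g\langle v\rangle$ bijectively onto $f(g)\langle v\rangle$, then $f$ is a standard bijection.*

*(c) Let $H$ be a subgroup such that $m(hg,v)=m(g,v)$ for all $h\in H$, $g$, $v$. Then $f(hg)=\Phi(h)f(g)$ for a homomorphism $\Phi:H\to A$.*

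*Proof.* (a) Condition (4) says that (3) is compatible with the defining relations of $A$.

(b) Let $g*v$ be the element of $g\langle v\rangle$ which is mapped to $f(g)v$. Then $g\mapsto g*v$ is a permutation of $A$. If $v$ and $w$ are adjacent, (4) gives
$$f(gv^iw^j)=f(g)v^{p(i)}w^{q(j)}$$
with bijections $p,q$ of $\mathbb Z$. So $f$ is injective on $g\langle v,w\rangle$, and therefore $(g*v)*w=(g*w)*v$.

We obtain a right action of the group $A$ on the set $A$. It is transitive, because every coset $g\langle v\rangle$ is an orbit of $\langle v\rangle$. The map $f$ is equivariant from this action to the regular one, so it is bijective.

(c) By (3), the element $f(hg)f(g)^{-1}$ is unchanged when $g$ is replaced by $gv$. Hence it depends only on $h$, and it is clearly multiplicative in $h$. ∎

## 2. Centralizers in large subgroups

In this section Γ is rich and $N\subset A$ is large.

**Lemma 2.1.** *If $X$ is a non-abelian subgroup of $R\in\mathcal R_2$, then $\operatorname{Pc}(X)=R$ and $C_A(X)=R^\perp$.*

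*Proof.* The proper parabolic subgroups of $R$ are cyclic, so $\operatorname{Pc}(X)=R$. Hence $C_A(X)$ normalizes $R$ and lies in $R\times R^\perp$. Since $R$ is free, $C_R(X)=1$. ∎

The lemma applies to $N\cap R$ and to $(N\cap R)'$. For a parabolic subgroup $P$, put
$$\overline P=\bigcap\,\{S^\perp\mid S\in\mathcal R_2,\ S\subset P^\perp\},$$
the empty intersection being $A$. Then $P\subset\overline P$, and
$$\overline P=P\qquad\text{if the rank of }P\text{ is at most }3.\tag{5}$$
Indeed, for $P=A_\Delta$, condition (R) says that Δ is the intersection of the sets $\operatorname{lk}e$ over the non-edges $e\subset\operatorname{lk}\Delta$.

**Lemma 2.2.** *If $g\in N$ and $P=\operatorname{Pc}(g)$, then $C_N\big(C_N(g)'\big)=N\cap\overline P$.*

*Proof.* By (P3), we have $C_N(g)'\subset(P^\perp)'$. The latter group is normally generated in $P^\perp$ by the commutators of non-adjacent generators. It is therefore contained in the subgroup generated by the members $S$ of $\mathcal R_2$ lying in $P^\perp$. So $\overline P$ centralizes $C_N(g)'$.

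Conversely, $C_N(g)'$ contains $(N\cap S)'$ for each such $S$. By Lemma 2.1, its centralizer lies in every $S^\perp$. ∎

**Lemma 2.3.** *The minimal members of the family $\{C_N(C_N(g)')\mid g\in N',\ g\ne1\}$ are exactly the groups $N\cap R$ with $R\in\mathcal R_2$.*

*Proof.* An abelian parabolic subgroup meets $A'$ trivially. So, for $1\ne g\in N'$, the group $\operatorname{Pc}(g)$ is non-abelian and contains some $R\in\mathcal R_2$. By Lemma 2.2, every member of the family contains a group $N\cap R$.

If $1\neq g\in(N\cap R)'$, then $\operatorname{Pc}(g)=R$. Thus $N\cap R$ belongs to the family by (5). Finally, Lemma 2.1 shows that $N\cap R_1\subset R_2$ implies $R_1=R_2$. ∎

Let $R_1,R_2\in\mathcal R_2$ be distinct and not orthogonal. Their *block* is the set of all $R\in\mathcal R_2$ with the following property: every $S\in\mathcal R_2$ orthogonal to both $R_1$ and $R_2$ is orthogonal to $R$.

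**Lemma 2.4.** *The minimal blocks are exactly the sets $\{R\in\mathcal R_2\mid R\subset T\}$ with $T\in\mathcal R_3$.*

*Proof.* Let $P=\operatorname{Pc}(R_1\cup R_2)$. A group $S$ is orthogonal to $R_1$ and $R_2$ if and only if $P\subset S^\perp$, that is, $S\subset P^\perp$. So the block consists of the members of $\mathcal R_2$ lying in $\overline P$.

The type of any $T\in\mathcal R_3$ contains two non-edges, and the corresponding subgroups generate $T$. Hence, by (5), the sets in the statement are blocks, and none of them is contained in another.

It remains to show that every block contains one of these sets. The rank of $P$ is at least three. Suppose that its type is a join. Then each $R_i$ lies in one of the two corresponding factors of $P$. They cannot lie in the same factor, by the definition of $P$. They cannot lie in different factors, since they are not orthogonal. So the complementary graph of the type of $P$ is connected. It contains a connected triple, and therefore $P$ contains a member of $\mathcal R_3$. ∎

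## 3. Proof of Theorem 3

Let $\varphi:N\to M$ be as in Theorem 3. By Lemmas 2.1 and 2.3, there is a bijection $R\mapsto R^*$ between the sets $\mathcal R_2$ of Γ and of Λ such that
$$\varphi(N\cap R)=M\cap R^*.$$
By Lemma 2.1, $R$ and $S$ are orthogonal if and only if $N\cap R$ and $N\cap S$ commute. So this bijection and its inverse preserve orthogonality. By Lemma 2.4, they also preserve the property of a family to lie in a common member of $\mathcal R_3$.

### 3.1. Invariance of lines

**Lemma 3.1.** *Let $R_1,R_2,R_3\in\mathcal R_2$ be distinct. Suppose that each two of them lie in a member of $\mathcal R_3$, but no member of $\mathcal R_3$ contains all three. Then the three intersections $R_i\cap R_j$ are one and the same line.*

*Proof.* The member of $\mathcal R_3$ containing $R_i$ and $R_j$ is $T_{ij}=\operatorname{Pc}(R_i\cup R_j)$. The three groups $T_{ij}$ are distinct, so a comparison of ranks gives
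$$T_{ij}\cap T_{ik}=R_i.\tag{6}$$
Let $e_i$ be the type of $R_i$. Any two of these types meet, because they lie in a common set of three vertices.

We show that $R_1\cap R_2$ contains a line. If there is $g\in\Pi(R_1)\cap\Pi(R_2)$, take $x_g(a)$ with $a\in e_1\cap e_2$.

Otherwise, let $h$ be any hyperplane separating $\Pi(R_1)$ from $\Pi(R_2)$. Let $y$ be its line and $u$ the type of $y$. By Lemma 1.3, $y$ lies in $T_{12}$ but in neither $R_1$ nor $R_2$. By (6), it lies in neither $T_{13}$ nor $T_{23}$. So $h$ separates $\Pi(R_3)$ from neither $\Pi(R_1)$ nor $\Pi(R_2)$, and hence it crosses $\Pi(R_3)$. Since $y\not\subset R_3$, we get $y\subset R_3^\perp$. Thus $u\in\operatorname{lk}e_3$.

In particular, $u$ is adjacent to a vertex of the non-edge $e_1$, so $u\notin e_1$. Likewise $u\notin e_2$. As $u$ belongs to the type of $T_{12}$, we conclude that $e_1=e_2$.

Now take a shortest path from $\Pi(R_1)$ to $\Pi(R_2)$, with endpoints $g$ and $k$. The preceding argument applies to every hyperplane it crosses, so $g^{-1}k\in A_{\operatorname{lk}e_3}$. For $a\in e_1\cap e_3$, the line $x_g(a)=x_k(a)$ lies in both $R_1$ and $R_2$.

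By symmetry and (P1), each $x_{ij}=R_i\cap R_j$ is a line. If $x_{13}\ne x_{23}$, then $R_3=\operatorname{Pc}(x_{13}\cup x_{23})\subset T_{12}$, contrary to the hypothesis. The other equalities follow in the same way. ∎

**Lemma 3.2.** *There is a bijection $x\mapsto x^*$ from the lines of $A_\Gamma$ to the lines of $A_\Lambda$ such that $x\subset R$ if and only if $x^*\subset R^*$. Two lines commute if and only if their images commute.*

*Proof.* Fix $g\in A$ and $a\in\Gamma$. Consider the groups $R_b=g\langle a,b\rangle g^{-1}$ for $b\notin\operatorname{st}a$. There are at least four of them, by Lemma 1.1(a). Any three satisfy the hypothesis of Lemma 3.1, and hence so do their images. Thus all the groups $R_b^*$ contain a line $y(g,a)$, which is the intersection of any two of them.

We claim that $y(gv,a)=y(g,a)$ for $v\in\operatorname{st}a$. If $v=a$, replacing $g$ by $gv$ changes none of the groups $R_b$. If $v\in\operatorname{lk}a$, it does not change those with $b\in\operatorname{lk}v$, and there are at least two of these by Lemma 1.1(c). The claim follows.

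So $y(g,a)$ depends only on the line $x=x_g(a)$, and we denote it by $x^*$. If $x\subset R$, then choosing $g\in\Pi(x)\cap\Pi(R)$ shows that $x^*\subset R^*$. Every line is the intersection of two members of $\mathcal R_2$. Therefore the same construction for $\varphi^{-1}$ gives the inverse map.

By Lemma 1.1(c), two orthogonal lines lie in orthogonal members of $\mathcal R_2$. So their images commute. The same holds for the inverse map. ∎

### 3.2. End of the proof

The next two lemmas are a form of Huang's reconstruction of a group from its extension graph [7]. We include the short proofs.

**Lemma 3.3.** *Let $g\in A$, let $y$ be a line, and let $Z$ be the set of vertices $c$ such that $x_g(c)$ commutes with $y$. Then $\Gamma\setminus Z$ is connected.*

*Proof.* Let $u$ be the type of $y$. Then $Z\subset\operatorname{st}u$. If $y=x_g(u)$, then $Z=\operatorname{st}u$ and Lemma 1.1(a) applies.

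Otherwise $u\notin Z$, and $Z\ne\operatorname{lk}u$ by (2). So $u$ has a neighbour outside $Z$. By Lemma 1.1(b), each vertex of $\operatorname{lk}u$ has a neighbour in the connected graph $\Gamma\setminus\operatorname{st}u$. ∎

**Lemma 3.4.** *For each $g\in A_\Gamma$ there is a unique $f(g)\in A_\Lambda$ such that*
$$\{x_g(a)^*\mid a\in\Gamma\}=\{x_{f(g)}(u)\mid u\in\Lambda\}.$$

*Proof.* Put $\Pi_a=\Pi(x_g(a)^*)$. Suppose that a hyperplane $h$ separates $\Pi_a$ from $\Pi_b$. Write its line as $y^*$, and define $Z$ as in Lemma 3.3. By Lemmas 1.3(a) and 3.2, $h$ crosses $\Pi_c$ exactly when $c\in Z$. In particular, $a,b\notin Z$.

Join $a$ to $b$ by a path in $\Gamma\setminus Z$. The sets $\Pi_c$ corresponding to consecutive vertices meet, and none of them is crossed by $h$. This is a contradiction.

By the Helly property, all the sets $\Pi_a$ have a common element $f(g)$. This gives the inclusion "⊂" in the statement, whence $|\Gamma|\le|\Lambda|$. By symmetry $|\Gamma|=|\Lambda|$, so the inclusion is an equality. Uniqueness follows from (2). ∎

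The map $f$ is bijective, its inverse being obtained from $\varphi^{-1}$. For $n\in N$, we have $(nRn^{-1})^*=\varphi(n)R^*\varphi(n)^{-1}$. The same identity then holds for lines, and so $f(ng)=\varphi(n)f(g)$.

Let $\sigma_g(a)$ be the type of $x_g(a)^*$. By Lemmas 3.2 and 3.4, $\sigma_g:\Gamma\to\Lambda$ is a graph isomorphism. For $a\in\operatorname{st}v$, we have $x_{gv}(a)=x_g(a)$. Thus $\sigma_{gv}$ and $\sigma_g$ agree on $\operatorname{st}v$, and Lemma 1.1(d) shows that $\sigma=\sigma_g$ does not depend on $g$.

The same equalities of lines show that $f(g)^{-1}f(gv)\in A_{\operatorname{st}u}$ for every $u\in\operatorname{lk}\sigma(v)$. By (2), this element belongs to $\langle\sigma(v)\rangle$. Applying this to $f^{-1}$ as well, we see that $f$ is standard.

For uniqueness, it suffices to show that a standard bijection $f:A\to A$ commuting with left multiplication by $N$ is trivial. Let σ be its type. The cosets $gA_{\operatorname{st}v}$ and $f(g)A_{\operatorname{st}\sigma(v)}$ have the same stabilizer in $N$. So the line $y=x_{f(g)}(\sigma(v))$ commutes with $N\cap R$ for every $R\in\mathcal R_2$ lying in $gA_{\operatorname{lk}v}g^{-1}$. By Lemma 2.1, it commutes with $R$.

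These groups $R$ generate $gA_{\operatorname{lk}v}g^{-1}$, by Lemma 1.1(c). Hence $y=x_g(v)$ by (2). Thus $\sigma(v)=v$ and $f(g)\in gA_{\operatorname{st}v}$ for all $v$, so $f(g)=g$. Theorem 3 is proved. ∎

In particular, a large subgroup has trivial centralizer in $A$, because left translations are standard bijections.

### 3.3. The commutator subgroup

*Proof of Corollary 3.* The subgroup $A'$ is large. By Theorem 3, each of its automorphisms determines a standard bijection $f$, and hence a permutation $\bar f$ of $A/A'=\mathbb Z^\Gamma$. Let σ be the type of $f$. Changing the $v$-th coordinate of a point changes only the $\sigma(v)$-th coordinate of its image. So the $\sigma(v)$-th coordinate of $\bar f(t)$ is $p_v(t_v)$ for a permutation $p_v$ of $\mathbb Z$. This defines a homomorphism
$$\operatorname{Aut}(A')\to\operatorname{Sym}(\mathbb Z)^\Gamma\rtimes\operatorname{Aut}(\Gamma).$$
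For an element of the kernel, σ is trivial and $m=1$ in (3). Then $f$ is left multiplication by an element of $A'$. So the kernel is the group of inner automorphisms.

Graph automorphisms are evidently in the image. Given permutations $p_v$, put $m(g,v)=p_v(t_v+1)-p_v(t_v)$, where $t$ is the image of $g$ in $\mathbb Z^\Gamma$. Choose $f(1)$ with image $(p_v(0))_v$. Lemma 1.4 gives a standard bijection $f$ covering $(p_v)_v$, and a homomorphism Φ on $A'$ with $f(ng)=\Phi(n)f(g)$. Since $f$ permutes the cosets of $A'$, the map Φ is an automorphism of $A'$. ∎

## 4. The finitely generated case

### 4.1. Extension of isomorphisms

The following lemma is essentially contained in [4].

**Lemma 4.1.** *Let Γ be rich and let $N\ne1$ be a finitely generated normal subgroup of $A$. Then $H_N$ has finite index in $A$, and $H_N/N$ is central in $A/N$. In particular, $H_N$ is normal and $N$ is large.*

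*Proof.* Consider the Bass–Serre tree of the HNN decomposition of $A$ with stable letter $v$. Its edge set is $A/A_{\operatorname{lk}v}$, and $A$ is transitive on its vertices. The kernel of the action is a proper normal parabolic subgroup. It is trivial by (P2), since Γ is not a join.

If $N$ fixed a vertex, it would fix all vertices by normality, which is impossible. Being finitely generated, $N$ therefore has a unique minimal invariant subtree, with finitely many orbits of edges. This subtree is $A$-invariant, so it is the whole tree. Hence $NA_{\operatorname{lk}v}$ has finite index.

The image of $v$ in $A/N$ commutes with $NA_{\operatorname{lk}v}/N$. So $H_N/N$ commutes with every generator, and $A/N$ is virtually abelian. For $R\in\mathcal R_2$, it follows that $N\cap R$ is a nontrivial normal subgroup of $R$. Such a subgroup is non-abelian. ∎

*Proof of Theorem 2.* Let $f$ be given by Theorem 3, and identify Λ with Γ by its type. The function $m(g,v)$ in (3) is invariant under left multiplication of $g$ by $N$. By (4), it is constant on each double coset $NgA_{\operatorname{lk}v}$.

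Since $H_N$ is normal, it consists exactly of the elements which preserve all these double cosets under left multiplication. Lemma 1.4(c) therefore gives a homomorphism $\Phi:H_N\to A$ which extends φ and satisfies
$$f(hg)=\Phi(h)f(g).\tag{7}$$
The bijection $f$ maps $NgA_{\operatorname{lk}v}$ onto $Mf(g)A_{\operatorname{lk}v}$. So $\Phi(h)$ preserves all the latter double cosets, that is, $\Phi(h)\in H_M$. The same argument for $f^{-1}$ provides the inverse of Φ. The extension is unique because $C_A(M)=1$. ∎

We record a consequence of this proof. By (7), $f$ induces a bijection of sets $\bar f:A/H_N\to A/H_M$ which maps cosets of $\langle v\rangle$ onto cosets of $\langle v\rangle$. So $v$ has the same order $n_v$ in both quotients.

Write $f(gv^i)=f(g)v^{p(i)}$. The differences $p(i+1)-p(i)$ have period $n_v$, so $p(i+n_v)-p(i)$ is constant. As $p$ is a bijection of $\mathbb Z$, this constant is $\pm n_v$. Thus
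$$\sum_{i=0}^{n_v-1}m(gv^i,v)=\varepsilon(g,v)\,n_v,\qquad\varepsilon(g,v)=\pm1.\tag{8}$$

*Proof of Corollary 1.* Only the "only if" part needs proof. A torsion-free group whose center has finite index is abelian, by Schur's theorem. So $A/N$ and $A/M$ are free abelian. The isomorphism $H_N/N\to H_M/M$ induced by Φ extends to a linear isomorphism
$$\theta:(A/N)\otimes\mathbb Q\to(A/M)\otimes\mathbb Q.$$
By (7) and (8), $\Phi(v^{n_v})$ is conjugate to $v^{\varepsilon(1,v)n_v}$. Hence θ sends the class of $v$ to the class of $v^{\varepsilon(1,v)}$. Therefore the automorphism $v\mapsto v^{\varepsilon(1,v)}$ of $A$ carries $N$ onto $M$. ∎

*Proof of Corollary 2.* We may assume that $N\ne1$. Identify $\operatorname{Aut}(N)$ with a group of standard bijections. Those of trivial type with $\bar f=\mathrm{id}$ form a subgroup of finite index. On this subgroup, each of the finitely many signs $\varepsilon(g,v)$ is a homomorphism. Let $E$ be the intersection of their kernels.

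For $f\in E$, we have $m(g,v)\equiv1\pmod{n_v}$ and $f(gv^{n_v})=f(g)v^{n_v}$. It follows that $f\mapsto m-1$ is a homomorphism from $E$ to the group of integer functions on the finite set $(A/H_N)\times\Gamma$. Its kernel is $H_N$, acting by left translations.

Hence $E=H_N\rtimes E_0$, where $E_0$ is the stabilizer of $1\in A$ and is a finitely generated abelian group. The group $E_0$ centralizes the elements $v^{n_v}$, which generate a subgroup of finite index in $H_N/N$. Thus $E/N$ is finitely generated and virtually abelian. ∎

**Remark 4.2.** Corollary 1 fails for quotients with torsion, whatever the rich graph Γ. Let $t:A\to(\mathbb Z/5)^\Gamma$ be the natural map, and fix a non-edge $\{a,b\}$. Let $D$ be the automorphism of $(\mathbb Z/5)^\Gamma$ which doubles the $a$-th coordinate, and let $L=\langle(1,\dots,1)\rangle$. Put $N=t^{-1}(L)$ and $M=t^{-1}(DL)$. No signed permutation of coordinates carries $L$ onto $DL$.

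Define $m(g,v)=1$ for $v\ne a$. Put $m(g,a)=-3$ if $t_a(g)=t_b(g)$, and $m(g,a)=2$ otherwise. This function is $N$-invariant and satisfies (4). On each coset of $\langle a\rangle$, we have $p(i)\equiv2i\pmod5$ and $p(i+5)=p(i)+5$, so $p$ is bijective. Lemma 1.4 gives a standard bijection with $f(1)=1$ and $t\circ f=D\circ t$. It restricts to an isomorphism $N\to M$.

### 4.2. Proof of Theorem 1

The word problem in right-angled Artin groups is decidable, so we may assume that $N$ and $M$ are nontrivial. If the graphs are not isomorphic, then $N\not\cong M$ by Theorem 3. Otherwise we run the following procedure for each graph isomorphism $\Gamma\to\Lambda$, using it to regard both $N$ and $M$ as subgroups of $A$.

The groups $NA_{\operatorname{lk}v}$ and $MA_{\operatorname{lk}v}$ have finite index and known finite generating sets. Coset enumeration therefore computes the finite quotients $G=A/H_N$ and $\tilde G=A/H_M$. The Reidemeister–Schreier method then computes the abelian groups $H_N/N$ and $H_M/M$. We check that these abelian groups are isomorphic, and that each vertex $v$ has the same order $n_v$ in $G$ and in $\tilde G$. By §4.1, both conditions are necessary for an isomorphism of the chosen type.

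We now look for a bijection $\bar f:G\to\tilde G$ with $\bar f(1)=1$ and a function $m:G\times\Gamma\to\mathbb Z$ such that, for all $g\in G$ and $v\in\Gamma$:

(i) $m(gw,v)=m(g,v)$ for $w\in\operatorname{lk}v$;

(ii) $\bar f(gv)=\bar f(g)\,v^{m(g,v)}$;

(iii) $\sum_{i=0}^{n_v-1}m(gv^i,v)=\pm n_v$;

(iv) the map $f:A\to A$ defined by (3) and $f(1)=1$ sends each given generator of $N$ into $M$.

**Lemma 4.3.** *Such a pair $(\bar f,m)$ exists if and only if there is an isomorphism $N\to M$ whose standard bijection has the chosen type.*

*Proof.* Suppose that there is such an isomorphism. Composing it with a conjugation in $A$, we may assume that $f(1)=1$. Then (i)–(iv) follow from (3), (4), (7) and (8).

Conversely, let $(\bar f,m)$ satisfy (i)–(iv). By (ii), the map $f$ covers $\bar f$. Write $f(gv^i)=f(g)v^{p(i)}$. Since $\bar f$ is injective, the numbers $p(0),\dots,p(n_v-1)$ are distinct modulo $n_v$. By (iii), $p(i+n_v)=p(i)\pm n_v$ with a sign independent of $i$. So $p$ is bijective, and $f$ is a standard bijection by Lemma 1.4(b).

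By Lemma 1.4(c), $f$ restricts to an isomorphism $H_N\to H_M$. By (iv), this induces an epimorphism $H_N/N\to H_M/M$. These groups are isomorphic finitely generated abelian groups, so the epimorphism is injective. Hence $f(N)=M$. ∎

It remains to decide whether (i)–(iv) have a solution. Put $d=|\tilde G|$ and write
$$m(g,v)=r(g,v)+d\,z(g,v),\qquad 0\le r(g,v)<d.$$
There are finitely many choices of $\bar f$, of $r$, and of the signs in (iii). Fix one of them. Condition (ii) does not involve $z$ and can be checked directly. Conditions (i) and (iii) are linear equations in the integers $z(g,v)$.

Let $s$ be one of the generators of $N$. Reading a word for $s$ and applying (3), we express $f(s)$ as an explicit product of factors $v^{\pm m(g,v)}$. The elements $v^d$ lie in $H_M$, so they are central modulo $M$ by Lemma 4.1. Hence the image of $f(s)$ in $A/M$ is
$$c_s\prod_{v\in\Gamma}(v^d)^{\ell_{s,v}(z)},$$
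where the $\ell_{s,v}$ are computable integer linear forms and $c_s$ is computable and independent of $z$. By (ii), we have $c_s\in H_M/M$. Thus (iv) is a finite system of linear equations in the finitely generated abelian group $H_M/M$.

The existence of $(\bar f,m)$ is therefore equivalent to the solvability of one of finitely many explicit systems of linear equations and congruences over $\mathbb Z$. This is decidable, and Theorem 1 follows. ∎

## References

1. Y. Antolín, A. Minasyan, *Tits alternatives for graph products*, J. Reine Angew. Math. **704** (2015), 55–83.
2. T. Brendle, D. Margalit, *Normal subgroups of mapping class groups and the metaconjecture of Ivanov*, J. Amer. Math. Soc. **32** (2019), 1009–1070.
3. M. R. Bridson, *On the subgroups of right-angled Artin groups and mapping class groups*, Math. Res. Lett. **20** (2013), 203–212.
4. M. Casals-Ruiz, J. Lopez de Gamiz Zearra, *On finitely generated normal subgroups of right-angled Artin groups and graph products of groups*, arXiv:2206.12182.
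5. Y.-C. Chang, L. Ruffoni, *A graphical description of the BNS-invariants of Bestvina–Brady groups and the RAAG recognition problem*, arXiv:2212.06901.
6. C. Droms, *Isomorphisms of graph groups*, Proc. Amer. Math. Soc. **100** (1987), 407–408.
7. J. Huang, *Quasi-isometric classification of right-angled Artin groups, I: The finite out case*, Geom. Topol. **21** (2017), 3467–3537.
8. J. Huang, B. Kleiner, *Groups quasi-isometric to right-angled Artin groups*, Duke Math. J. **167** (2018), 537–602.
9. N. V. Ivanov, *Automorphisms of complexes of curves and of Teichmüller spaces*, Internat. Math. Res. Notices (1997), no. 14, 651–666.
10. S.-h. Kim, T. Koberda, *Embedability between right-angled Artin groups*, Geom. Topol. **17** (2013), 493–530.
11. J. Lei, *Automorphisms of Bestvina–Brady groups: IA rigidity, arithmetic commensurability, and finiteness*, arXiv:2607.23380.
12. M. Sageev, *CAT(0) cube complexes and groups*, in: Geometric Group Theory, IAS/Park City Math. Ser. **21**, Amer. Math. Soc., 2014, 7–54.
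13. H. Servatius, *Automorphisms of graph groups*, J. Algebra **126** (1989), 34–60.
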